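\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title[Nef cones via a torus action]{Nef cones of Quot schemes on a curve via a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
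Let $\Q$ be the Quot scheme of length $d$ quotients of $\cO_C^n$, where $C$ is a
smooth complex projective curve. Gangopadhyay and Sebastian showed that nefness
of a divisor on $\Q$ can be tested on products of symmetric powers of $C$. We
give a short proof of their criterion by moving curves with a torus action. The
proof applies to every curve and every direct sum of line bundles. From the
criterion we recover their descriptions of the nef cone. We also show that their
upper bound for $n\geq d\geq \gon(C)$ is an equality, which they had left open.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\mathbb C$. For a projective variety $X$, write
$N^1(X)$ for the real N\'eron--Severi space and $\Nef(X)$ for the cone of classes
of non-negative degree on every curve. Fix a smooth projective curve $C$ of genus
$g$. The nef cones of its symmetric powers $C^{(d)}$ were studied by Kouvidakis
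\cite{Ko} and Pacienza \cite{Pa}; see also \cite[\S1.5]{Laz}.

Given a vector bundle $E$ of rank $n\geq1$ on $C$ and $d\geq 1$, let $\Q=\Q(E,d)$
be the Quot scheme of torsion quotients of $E$ of length $d$. Put
$\Q(n,d)=\Q(\cO_C^n,d)$. The Betti numbers of $\Q(n,d)$ are found in \cite{BGL},
and its N\'eron--Severi space in \cite{BDH}. For $C=\PP^1$ its nef cone is due to
Str\o mme \cite{Str}. Curves of positive genus were treated by Gangopadhyay and
Sebastian \cite{GS}, whose work is surveyed in \cite{BGS}.

The purpose of this article is to simplify the proof of the general result of
\cite{GS}, which is their Theorem 7.11. Let $\cO_\Q(1)$ be the determinant of the
tautological bundle on $\Q$. We regard classes on $C^{(d)}$ as classes on $\Q$
through the Hilbert--Chow map $\Phi:\Q\to C^{(d)}$. For a partition $\bd=(d_i)$ of
$d$, let $\pi_\bd:C^{(\bd)}=\prod_iC^{(d_i)}\to C^{(d)}$ be the addition map, and
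let $\Delta_{d_i}$ be the big diagonal of the $i$th factor.

\begin{theorem*}[Theorem \ref{criterion}]
Let $\Q=\Q(n,d)$ and $\beta\in N^1(C^{(d)})$. The following are equivalent.
\begin{enumerate}
\item $[\cO_\Q(1)]+\beta$ is nef on $\Q$.
\item $\pi_\bd^*\beta-\sum_i\Delta_{d_i}/2$ is nef on $C^{(\bd)}$ for every
partition $\bd$ of $d$ with at most $n$ parts.
\end{enumerate}
\end{theorem*}

The only earlier proof known to us is the one in \cite{GS}. Given a curve
$D\to\Q$, it estimates the degree of $\cO_\Q(1)$ by breaking up the corresponding
sheaf on the surface $C\times D$. This is an induction on the length, in which
zero-dimensional torsion is removed at each step to restore flatness
\cite[Lemma 7.8]{GS}. It relies on a study of the scheme-theoretic support of the
universal quotient and on a separate estimate for cyclic quotients
\cite[Lemmas 5.4, 5.5]{GS}.

We need none of these steps, because we move the curve instead. The group $\Gm$
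acts on $\Q$ along the fibres of $\Phi$, and every curve degenerates to a sum of
invariant curves. An invariant curve lies either in a fibre of $\Phi$, where
$\cO_\Q(1)$ is globally generated, or in the fixed locus, which is a union of
copies of the $C^{(\bd)}$. This proves the theorem. The details occupy Section
\ref{sec-criterion}, where $C$ is arbitrary and $E$ is any direct sum of line
bundles.

The ingredients are classical, and our contribution to the criterion is to
observe that they suffice. Degeneration to invariant cycles is found in
Hirschowitz \cite{Hi}; for the form used here see \cite[Lemma 1.5]{RW}, and for
an application to nefness see \cite[Theorem 2.1]{HMP}. The fixed locus was
described by Bifet \cite{Bi}. Global generation on fibres is the usual evaluation
argument; compare \cite[Lemma 5.1]{GS}. We prove all three facts.

The remaining sections are not needed for the criterion. They show that it also
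replaces the separate arguments of \cite{GS} for particular cones. Section
\ref{sec-pic} has a short computation of $\Pic(\Q)$. In Section \ref{sec-lower}
we combine the criterion with the Cauchy--Schwarz inequality. The classes $x_d$
and $\theta_d$ are recalled in Section \ref{sec-divisors}, and
$L_0=dg\,x_d-\theta_d$.

\begin{proposition*}[Proposition \ref{kappa-nef}]
Let $g\geq 1$, $\Q=\Q(n,d)$ and $m=\min(n,d)$. Then
\[
\kappa:=[\cO_\Q(1)]+(d+g-1)x_d-\frac{m+g-1}{mg}\,\theta_d
\]
is nef.
\end{proposition*}

\begin{theorem*}[Theorem \ref{cone}]
Suppose that $g=1$, or that $C$ is very general of genus $g\geq2$,
$d\geq\gon(C)$ and $m$ divides $d$. Then
\[
\Nef(\Q(n,d))=\Rp\kappa+\Rp L_0+\Rp\theta_d\,.
\]
\end{theorem*}

For $g=1$ this is \cite[Theorem 7.15]{GS}. For $n\geq d=3$ and $2\leq g\leq4$ it
is \cite[Theorem 8.6]{GS}. The case $n\geq d\geq\gon(C)$ answers the question
raised in the introduction of \cite{GS}, and to our knowledge it is new. The
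cones for $g=0$ and for $d=2$ are recovered in Theorems \ref{genus0} and
\ref{d2}.

\section{Divisors on $C^{(d)}$ and on $\Q$}\label{sec-divisors}

Fix $c_0\in C$. Let $\Theta$ be the theta class on the Jacobian $J(C)$. For
$e\geq 0$ define $u_e:C^{(e)}\to J(C)$ by $A\mapsto\cO_C(A-ec_0)$. In
$N^1(C^{(e)})$ we have the class $\theta_e=u_e^*\Theta$, the ample class $x_e$ of
$\{A: A\geq c_0\}$, and the class $\Delta_e$ of the big diagonal. The space
$C^{(0)}$ is a point, and $\Delta_1=0$.

For a vector bundle $F$ on $C$, let $F^{[e]}$ be the tautological bundle on
$C^{(e)}$, with fibre $H^0(F|_A)$ at $A$. For a line bundle $M$ there are the
standard formulas (\cite[Chapter VIII, \S\S2, 5]{ACGH}, \cite[\S\S2, 3]{Pa})
\begin{align}
c_1(M^{[e]})&=\deg(M)\,x_e-\Delta_e/2\,,\label{taut}\\
\Delta_e/2&=(e+g-1)x_e-\theta_e\,.\label{diag}
\end{align}
On a product $C^{(\bd)}$ we omit pullbacks along the projections from the
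notation. Thus $\pi_\bd^*x_d=\sum_ix_{d_i}$ and
$\pi_\bd^*\theta_d=(\sum_iu_{d_i})^*\Theta$.

The scheme $\Q=\Q(E,d)$ is a smooth irreducible projective variety of dimension
$nd$. A point $q\in\Q$ is an exact sequence $0\to K_q\to E\to\cB_q\to0$, and
$\Phi(q)$ is the support of $\cB_q$ counted with lengths. The universal quotient
$\cB$ on $C\times\Q$ is flat over $\Q$, and its support is finite over $\Q$. Its
direct image on $\Q$ is therefore a vector bundle $\cV$ whose formation commutes
with base change. The fibre of $\cV$ at $q$ is $H^0(\cB_q)$. By definition,
$\cO_\Q(1)=\det\cV$.

\section{The criterion for nefness}\label{sec-criterion}

In this section $E=M_1\oplus\dots\oplus M_n$ is a sum of line bundles. Let $P$ be
the finite set of $n$-tuples $\bd=(d_1,\dots,d_n)$ of non-negative integers with
sum $d$. For $\bd\in P$ the universal divisors define a morphism
\[
\eta_\bd:C^{(\bd)}\to\Q\,,\qquad
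(A_1,\dots,A_n)\mapsto\Big[E\to\bigoplus_iM_i|_{A_i}\Big]\,.
\]
We have $\Phi\circ\eta_\bd=\pi_\bd$ and $\eta_\bd^*\cV=\bigoplus_iM_i^{[d_i]}$. So
for $\beta\in N^1(C^{(d)})$, formula \eqref{taut} gives
\begin{equation}\label{pullback}
\eta_\bd^*\big([\cO_\Q(1)]+\beta\big)=
\pi_\bd^*\beta+\sum_i\big(\deg(M_i)\,x_{d_i}-\Delta_{d_i}/2\big)\,.
\end{equation}

Let $z\in\Gm$ act on $E$ as multiplication by $z^i$ on $M_i$. Then $\Gm$ acts on
$\Q$ by $K\mapsto z(K)$. As $E/z(K)\cong E/K$, the map $\Phi$ is constant on
orbits.

\begin{lemma}\label{move}
Every integral curve $D\subset\Q$ is numerically equivalent to a sum of
$\Gm$-invariant integral curves with positive coefficients.
\end{lemma}

\begin{proof}
Let $S\subset\mathbb A^1\times\Q$ be the closure of
$\{(z,z\cdot q):z\in\Gm,\ q\in D\}$. It is an integral surface dominating
$\mathbb A^1$, so it is a flat family of projective curves. Hence its fibre
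$S_1=D$ is numerically equivalent to the cycle of its fibre $S_0$. The diagonal
action of $\Gm$ on $\mathbb A^1\times\Q$ preserves $S$, and so it preserves $S_0$.
Since $\Gm$ is connected, it preserves each irreducible component of $S_0$.
\end{proof}

\begin{lemma}\label{fixed}
Every fixed point $q\in\Q$ lies in the image of some $\eta_\bd$.
\end{lemma}

\begin{proof}
The subsheaf $K_q$ is preserved by the automorphism
$\mathrm{diag}(2,2^2,\dots,2^n)$ of $E$. The projections onto the $M_i$ are
polynomials in this automorphism. Hence
$K_q=\bigoplus_i(K_q\cap M_i)=\bigoplus_iM_i(-A_i)$, where the $A_i$ are effective
divisors of total degree $d$.
\end{proof}

\begin{lemma}\label{fibre}
If $\Phi$ maps a curve $D\subset\Q$ to a point $A$, then
$[\cO_\Q(1)]\cdot D\geq0$.
\end{lemma}

\begin{proof}
Choose an affine open set $U\subset C$ containing the support of $A$. The sheaf
$\cB|_{C\times D}$ is supported in $U\times D$, so every element of $H^0(U,E)$
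gives a global section of $\cV|_D$. Since $U$ is affine, $H^0(U,E)\to H^0(\cB_q)$
is onto for every $q\in D$. Thus $\cV|_D$ is globally generated, and so is its
determinant.
\end{proof}

\begin{theorem}\label{criterion}
Let $\beta\in N^1(C^{(d)})$. The class $\xi=[\cO_\Q(1)]+\beta$ is nef if and only
if the class \eqref{pullback} is nef for every $\bd\in P$. In particular, when
$E=\cO_C^n$, the class $\xi$ is nef if and only if
$\pi_\bd^*\beta-\sum_i\Delta_{d_i}/2$ is nef for every partition $\bd$ of $d$ with
at most $n$ parts.
\end{theorem}

\begin{proof}
Pullbacks of nef classes are nef, which gives one direction. Suppose that all the
$\eta_\bd^*\xi$ are nef. By Lemma \ref{move} we need only check that
$\xi\cdot D\geq0$ for an invariant integral curve $D$.

If some point of $D$ is not fixed, then its orbit is dense in $D$. So $\Phi(D)$ is
a point, and $\xi\cdot D=[\cO_\Q(1)]\cdot D\geq0$ by Lemma \ref{fibre}.

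If every point of $D$ is fixed, then by Lemma \ref{fixed} the irreducible curve
$D$ lies in one of the finitely many closed sets $\eta_\bd(C^{(\bd)})$. Choose an
integral curve $D'\subset C^{(\bd)}$ mapping onto $D$. Then $\xi\cdot D$ is a
positive multiple of $\eta_\bd^*\xi\cdot D'\geq0$.

Finally, when $E=\cO_C^n$ the condition attached to $\bd$ is unchanged if we
reorder the $d_i$ or delete those equal to $0$. So it can be indexed by
partitions.
\end{proof}

\section{Picard group of $\Q$}\label{sec-pic}

To describe whole cones we need to know $N^1(\Q)$. In this section $E$ is any
vector bundle of rank $n\geq2$.

Fix a subsheaf $K'\subset E$ of colength $d-1$. The kernels of the length one
quotients of $K'$ supported at $c_0$ form a $\PP^{n-1}$ in a fibre of $\Phi$. On
it, $\cV$ is an extension of a trivial bundle by $\cO_{\PP^{n-1}}(1)$. So a line
$l$ in this $\PP^{n-1}$ satisfies
\begin{equation}\label{line}
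[\cO_\Q(1)]\cdot l=1\,,\qquad \Phi_*l=0\,.
\end{equation}

The next statement is \cite[Theorem 3.7]{GS}. The open set in our proof is
modelled on the open stratum of \cite{Bi,BGL}.

\begin{theorem}\label{pic}
$\Pic(\Q)=\Phi^*\Pic(C^{(d)})\oplus\mathbb Z[\cO_\Q(1)]$. Consequently
$N^1(\Q)=N^1(C^{(d)})\oplus\mathbb R[\cO_\Q(1)]$.
\end{theorem}

\begin{proof}
Choose a line subbundle $M\subset E$, and let $W\subset\Q$ be the open set where
$M\to\cB_q$ is onto. A point of $W$ over $A\in C^{(d)}$ is the same as a map
$E|_A\to M|_A$ which is the identity on $M|_A$. These maps form an affine bundle
over $C^{(d)}$, namely the preimage of the section $1$ under the surjection
$(E^\vee\otimes M)^{[d]}\to\cO_C^{[d]}$. The natural morphism from this bundle to
the smooth variety $W$ is bijective, hence an isomorphism. So
$\Pic(C^{(d)})\to\Pic(W)$ is onto \cite[Proposition 1.9]{Fu}.

A point $q$ lies outside $W$ exactly when $K_q+M$ is contained in a subsheaf
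$E'\subset E$ of colength one. The colength one subsheaves $E'\supset M$ are
parametrized by $\PP(E/M)$. So $\Q\setminus W$ is the image of a relative Quot
scheme over $\PP(E/M)$ with fibres $\Q(E',d-1)$. This scheme is projective over
an irreducible base, with irreducible fibres of constant dimension. Hence it is
irreducible, and so is $\Q\setminus W$.

It follows that the group $\Pic(\Q)/\Phi^*\Pic(C^{(d)})$ is cyclic. By
\eqref{line}, the degree on $l$ is a homomorphism from this group to $\mathbb Z$
sending $\cO_\Q(1)$ to $1$, so it is an isomorphism. The claim on $N^1(\Q)$
follows, using \eqref{line} and the surjectivity of $\Phi$.
\end{proof}

\begin{corollary}\label{reduce}
$\Nef(\Q)$ consists of $\Nef(C^{(d)})$ and the positive multiples of the nef
classes of the form $[\cO_\Q(1)]+\beta$.
\end{corollary}

\begin{proof}
If $a[\cO_\Q(1)]+\beta$ is nef, then $a\geq0$ by \eqref{line}. As $\Phi$ is
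surjective, $\beta$ is nef on $\Q$ if and only if it is nef on $C^{(d)}$.
\end{proof}

\section{A lower bound for the nef cone}\label{sec-lower}

In this section $g\geq1$, $\Q=\Q(n,d)$ and $m=\min(n,d)$. The lemma below is a
weighted version of the construction in \cite[Lemma 2.2]{Pa}.

\begin{lemma}\label{CS}
Let $f_1,\dots,f_k:X\to J(C)$ be morphisms from a projective variety. Let
$w_1,\dots,w_k$ be positive integers with sum $w$. Then
\[
\sum_i\frac{w}{w_i}f_i^*\Theta-\Big(\sum_if_i\Big)^*\Theta
=\sum_{i<j}\frac1{w_iw_j}(w_jf_i-w_if_j)^*\Theta
\]
in $N^1(X)$. In particular this class is nef.
\end{lemma}

\begin{proof}
By the theorem of the cube \cite[\S6]{Mu} and the symmetry of $\Theta$, the map
$f\mapsto f^*\Theta$ is a quadratic form with values in $N^1(X)$. If
$\langle\ ,\ \rangle$ is its bilinear form, both sides expand to
$\sum_{i\neq j}\big(\frac{w_j}{w_i}\langle f_i,f_i\rangle-\langle f_i,f_j\rangle\big)$.
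The right side is nef because $\Theta$ is ample.
\end{proof}

Put $L_0^{(e)}=eg\,x_e-\theta_e$ and $L_0=L_0^{(d)}$. Apply the lemma with
$X=C^e$, $f_i=u_1\circ\mathrm{pr}_i$ and $w_i=1$. Since $\deg u_1^*\Theta=g$, it
shows that $L_0^{(e)}$ pulls back to $\sum_{i<j}(f_i-f_j)^*\Theta$. So $L_0^{(e)}$
is nef, and it agrees with the class of that name in \cite{GS}.

\begin{proposition}\label{kappa-nef}
The class $\kappa=[\cO_\Q(1)]+(d+g-1)x_d-\frac{m+g-1}{mg}\theta_d$ is nef.
\end{proposition}

\begin{proof}
Let $\bd$ be a partition of $d$ into $k\leq n$ positive parts, so that $k\leq m$.
Write $\theta=\pi_\bd^*\theta_d$. By \eqref{pullback} and \eqref{diag},
\[
\eta_\bd^*\kappa=\sum_i\big(\theta_{d_i}+(d-d_i)x_{d_i}\big)
-\frac{m+g-1}{mg}\,\theta\,.
\]
Substituting $x_{d_i}=(L_0^{(d_i)}+\theta_{d_i})/(d_ig)$ gives
\begin{equation}\label{three-terms}
\eta_\bd^*\kappa=\sum_i\frac{d-d_i}{d_ig}L_0^{(d_i)}
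+\frac1g\Big(\sum_i\frac d{d_i}\theta_{d_i}-\theta\Big)
+\frac{g-1}{mg}\Big(m\sum_i\theta_{d_i}-\theta\Big)\,.
\end{equation}
The first term is nef. The second is nef by Lemma \ref{CS} with $f_i=u_{d_i}$ and
$w_i=d_i$. The third is nef by the same lemma with $w_i=1$, because $k\leq m$.
Now apply Theorem \ref{criterion}.
\end{proof}

With $\mu_0=\frac{d+g-1}{dg}$ we have
\[
[\cO_\Q(1)]+\mu_0L_0=\kappa+\frac{g-1}{g}\Big(\frac1m-\frac1d\Big)\theta_d\,.
\]
So this class is always nef, and it equals $\kappa$ when $n\geq d$. The classes
$\kappa_1$ and $\kappa_2$ of \cite[Proposition 7.13]{GS} are obtained from it by
adding non-negative multiples of $\theta_d$ and $L_0$. Hence the lower bound given
there follows as well.

\section{Cases of equality}

We write the proofs for $n\geq2$ and comment on $n=1$ at the end. The first
result is \cite[Theorem 6.2]{GS}.

\begin{theorem}\label{genus0}
Let $C=\PP^1$ and $E=\bigoplus_i\cO(a_i)$ with $a_1\leq\dots\leq a_n$. Then
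\[
\Nef(\Q(E,d))=\Rp\big([\cO_\Q(1)]+(d-1-a_1)x_d\big)+\Rp x_d\,.
\]
\end{theorem}

\begin{proof}
Here $C^{(e)}=\PP^e$, the class $x_e$ is the hyperplane class, and $\theta_e=0$.
For $\beta=bx_d$ the class \eqref{pullback} is $\sum_i(b+a_i-d_i+1)x_{d_i}$. It is
nef exactly when $b\geq d_i-1-a_i$ for all $i$ with $d_i>0$. As $\bd$ varies, the
strongest of these conditions is $b\geq d-1-a_1$. We conclude by Theorem
\ref{criterion} and Corollary \ref{reduce}.
\end{proof}

From now on $g=1$, or $C$ is very general of genus $g\geq2$. Then $N^1(C^{(d)})$
is spanned by $x_d$ and $\theta_d$ \cite[\S2]{Pa}. The three test curves in the
next proof are those of \cite[\S4]{GS}, with the last one adapted to allow $n<d$.

\begin{theorem}\label{cone}
Suppose that $g=1$, or that $d\geq\gon(C)$ and $m=\min(n,d)$ divides $d$. Then
\[
\Nef(\Q(n,d))=\Rp\kappa+\Rp L_0+\Rp\theta_d\,.
\]
When $g=1$ we have $\kappa=[\cO_\Q(1)]+\Delta_d/2$ and $L_0=\Delta_d/2$.
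\end{theorem}

\begin{proof}
The last sentence follows from \eqref{diag}. If $g=d=1$, then
$\Q=C\times\PP^{n-1}$ and the result is clear. In every other case
$d\geq\gon(C)$. The classes $\kappa,L_0,\theta_d$ are nef, and they span $N^1(\Q)$
by Theorem \ref{pic}. So it is enough to find, for each of them, a curve on which
it is positive while the other two vanish.

For $\kappa$ take the line $l$ of \eqref{line}.

For $L_0$ take the image under $\eta_{(d)}$ of a pencil $\PP^1\subset C^{(d)}$,
which exists as $d\geq\gon(C)$. On the pencil $\theta_d$ vanishes and $x_d$ is
positive, so $L_0$ is positive. By \eqref{three-terms}, $\eta_{(d)}^*\kappa$ is a
multiple of $\theta_d$, so it vanishes too.

For $\theta_d$ take the curve $c\mapsto\eta_\bd(d_1c,\dots,d_kc)$, where $\bd=(d)$
if $g=1$ and $\bd=(d/m,\dots,d/m)$ otherwise. Along $c\mapsto ec$ the classes
$x_e,\theta_e,L_0^{(e)}$ have degrees $e,\,e^2g,\,0$. So on our curve $\theta_d$
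is positive and $L_0$ vanishes. By \eqref{three-terms} the degree of $\kappa$ is
\[
(g-1)\Big(\sum_id_i^2-\frac{d^2}m\Big)=0\,.\qedhere
\]
\end{proof}

Now let $d=2$. One boundary ray of $\Nef(C^{(2)})$ is spanned by
$L_0=(g-1)x_2+\Delta_2/2$. Since $x_2$ is ample, the other is spanned by
$\alpha_t=(t+1)x_2-\Delta_2/2$ for some real number $t$. We have $t\geq0$, as $t$
is the degree of $\alpha_t$ along $c\mapsto c+c_0$. The following is
\cite[Theorem 7.5]{GS}.

\begin{theorem}\label{d2}
Put $s=\frac{t+1}{g+t}$. Then
\[
\Nef(\Q(n,2))=\Rp\big([\cO_\Q(1)]+sL_0\big)+\Rp L_0+\Rp\alpha_t\,.
\]
\end{theorem}

\begin{proof}
We have $0<s\leq1$ and $\Delta_2/2=sL_0-(1-s)\alpha_t$. Apply Theorem
\ref{criterion} to $\beta=aL_0+b\alpha_t$. The partition $(2)$ imposes $a\geq s$
and $b\geq s-1$. The partition $(1,1)$ imposes that $\beta$ be nef, that is,
$a,b\geq0$. So $[\cO_\Q(1)]+\beta$ is nef exactly when $a\geq s$ and $b\geq0$. We
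conclude by Corollary \ref{reduce}.
\end{proof}

The three theorems of this section also hold for $n=1$, where $\Q=C^{(d)}$. In
Theorems \ref{genus0} and \ref{cone} the first generator is then $0$, and one
omits $\kappa$ and $l$ from the proof of the latter. In Theorem \ref{d2} the first
generator becomes $(1-s)\alpha_t$.

\end{document}
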